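# A STRONG SZEGŐ THEOREM FOR SPATIAL PROCESSES WITH MUCKENHOUPT SPECTRAL DENSITIES

Claude

*Autonomous unpublished manuscript*

The error in Whittle's approximation to the log-determinant of a lattice covariance matrix is studied in every dimension, assuming only that the spectral density $f$ is a Muckenhoupt weight. The error is always comparable to an explicit quadratic form in the Fourier coefficients of $\log f$, and it is asymptotic to this form under a Lyapunov condition. No smoothness, boundedness or description of the singularities is needed. In particular, the edge term of order $N^{\nu-1}\log N$ is evaluated for nonseparable fractional autoregressive fields on $\mathbb Z^\nu$.

**1. Introduction and main results.** The fractional autoregressive model

$$(1-\alpha B_1)(1-\beta B_2)(1-B_1)^{d_1}(1-B_2)^{d_2}X_{st}=\varepsilon_{st},\tag{1.1}$$

where $B_1$ and $B_2$ are the backward shifts, was proposed by Boissy, Bhattacharyya, Li and Richardson [2] to describe long memory in the plane. They estimate its parameters from an $N\times N$ array by the method of Whittle [19], and find that a bias created at the edge of the array exceeds the random error by a logarithmic factor. For short memory fields, edge effects were analyzed by Guyon [10], Dahlhaus and Künsch [5] and Kent and Mardia [13]. The calculations in [2] depend on the covariance matrix of (1.1) being a Kronecker product. The question taken up here is how the edge enters the Gaussian likelihood when there is long memory and no such structure.

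Give the torus $\mathbb T^\nu=(\mathbb R/2\pi\mathbb Z)^\nu$ Lebesgue measure $d\xi$ of total mass one. A stationary field with spectral density $f$, observed on a finite set $\Lambda\subset\mathbb Z^\nu$, has covariance matrix $T_\Lambda(f)=(\int e^{i(x-y)\cdot\xi}f\,d\xi)_{x,y\in\Lambda}$. Write $u=\log f$, and let $c_k$ denote the Fourier coefficients of $u$. Whittle's approximation replaces the log-determinant in the likelihood by $|\Lambda|c_0$, with error

$$\Psi_\Lambda(f)=\log\det T_\Lambda(f)-|\Lambda|c_0.\tag{1.2}$$

This is the term $\log|V_N|$ that is dropped in the heuristic derivation of [2], Section 1. It is also twice the excess of the entropy of the sample over $|\Lambda|$ times the entropy rate.

When $\nu=1$ and $\Lambda$ is a growing interval, the strong Szegő theorem, in the form due to Ibragimov, gives $\Psi_\Lambda\to\sum_{k\ge1}k|c_k|^2$ (see [16]). Under long memory this series diverges. The asymptotics for finitely many power-type poles and zeros were conjectured by Fisher and Hartwig and proved by Widom [20]; later work is surveyed in [6]. Recently, Bradinoff and Duits [3] obtained one-dimensional estimates, under slow Fourier decay, that apply beyond the Fisher–Hartwig class.

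For $\nu\ge2$, a term of order $N^{\nu-1}$ was found by Linnik [15], Widom [21] and Doktorskii [8] for sufficiently regular symbols that are bounded and nonvanishing. For Wiener–Hopf operators whose symbols jump across a surface, Sobolev [17] proved Widom's conjecture of a term $N^{\nu-1}\log N$; see Kulikov and Dam Larsen [14] for recent progress. These results do not reach the determinant of a density with poles or zeros.

The purpose of this work is to give a single formula that is valid in all dimensions and makes no reference to the singular set. Put

$$m_\Lambda(k)=|\Lambda\setminus(\Lambda+k)|,\qquad E_\Lambda(f)=\frac12\sum_{k\in\mathbb Z^\nu}m_\Lambda(k)|c_k|^2.\tag{1.3}$$

Let $g_Q$ denote the mean of a function $g$ over a cube $Q$. The density $f$ belongs to the *Muckenhoupt class* $A_\infty$ when $f$ and $u$ are integrable and

$$[f]=\sup_Q f_Q\,e^{-u_Q}<\infty.$$

(This form of the definition is due to Hruščev [12].) The class contains every measurable density that is bounded above and away from zero, the densities $|\xi|^{-2d}$ with $d<\nu/2$, and the density of (1.1). Further examples follow Theorem 1.3.

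Two kinds of sampling region $\Omega\subset\mathbb R^\nu$ are allowed.

- A *convex region* is any bounded convex set with nonempty interior.
- A *piecewise smooth region* is a nonempty set $\{\rho<0\}$, where $\rho$ is built from finitely many functions $\rho_i\in C^2(\mathbb R^\nu)$ by maxima and minima. The set $\{\rho\le s\}$ must be bounded for some $s>0$. At each point of $\{\rho=0\}$, the $\rho_i$ that vanish must have nonzero, pairwise linearly independent gradients.

Write $\Psi_N$ and $E_N$ for (1.2) and (1.3) when $\Lambda=\mathbb Z^\nu\cap N\Omega$. Finally, with $u^\zeta=u(\cdot+\zeta)$, define

$$\omega_r(h)=\sup_{|\zeta|\le1/h}\|u^\zeta-u\|_r^r,\qquad R_N=N^\nu\omega_4(N).$$

THEOREM 1.1. *Let $f\in A_\infty$ be nonconstant, and let $\Omega$ be a convex or piecewise smooth region. There are constants $a\in(0,1)$, depending only on $\nu$, and $C$, depending only on $\Omega$ and an upper bound for $[f]$, such that for $N\ge C$:*

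(a) $C^{-1}E_N\le\Psi_N\le CE_N$;

(b) $|\Psi_N-E_N|\le CE_N(R_N/E_N+1/N)^a$ *when $\Omega$ is convex;*

(c) *the bound in* (b) *holds with an additional term $CN^{\nu-1}$ when $\Omega$ is piecewise smooth.*

The ratio $R_N/E_N$ plays the part of Lyapunov's ratio in the central limit theorem. The next theorem gives two broad cases in which it tends to zero. Recall that $u\in\mathrm{VMO}$ means that the mean of $|u-u_Q|$ over $Q$ tends to zero, uniformly, with the side of $Q$. Put $L(x)=\sum_{|k|\le x}|k||c_k|^2$.

THEOREM 1.2. *In the setting of Theorem* 1.1, *assume that $\log f\in\mathrm{VMO}$ or that $L$ is slowly varying. If $\Omega$ is not convex, assume also that $L$ is unbounded. Then $\Psi_N/E_N\to1$.*

Thus $\Psi_N\sim E_N$ on convex regions for every nonconstant, positive, continuous density, however rough. Theorem 1.1(a) shows that, within $A_\infty$, the edge term is $O(N^{\nu-1})$ exactly when $L$ is bounded. In that case Theorem 1.2 gives the strong Szegő theorem on convex regions, with no bound on $f$ or $1/f$. For $\nu=1$, slow variation of $L$ is the condition in the central limit theorem of Diaconis and Evans [7] for eigenvalues of random unitary matrices.

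The general fractional autoregressive moving average field has a spectral density of the form

$$f=g\prod_{j=1}^q|\phi_j|^{-2d_j},\qquad d_j\in\mathbb R.\tag{1.4}$$

Here the $\phi_j\not\equiv0$ are trigonometric polynomials or, more generally, complex-valued real-analytic functions on $\mathbb T^\nu$. Let $S$ be the set of points near which the zero set of $\phi_1\cdots\phi_q$ is an analytic hypersurface. Put $\bar d(\xi)=\sum_jd_j\operatorname{ord}_\xi\phi_j$, where $\operatorname{ord}$ is the order of vanishing. Unit normals are denoted by $\mathbf n$ and Euclidean surface measure by $dS$.

THEOREM 1.3. *Let $\Omega$ be a convex or piecewise smooth region. Assume that the density* (1.4) *is in $A_\infty$ and that $\|(\log g)^\zeta-\log g\|_2^2=o(|\zeta|)$ as $\zeta\to0$. Then*

$$\Psi_N=(\mathcal A+o(1))N^{\nu-1}\log N,\qquad
\mathcal A=\frac1{2(2\pi)^{\nu-1}}\int_{\partial\Omega}\int_S\bar d(\xi)^2\,|\mathbf n_x\cdot\mathbf n_\xi|\,dS_\xi\,dS_x.$$

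The zero sets may have crossings, cusps and components of any dimension. Suppose that $\log g$ is bounded. By Lemma A.4, the $A_\infty$ condition then covers the whole stationary range when the zeros have normal crossings. For arbitrary zeros it holds whenever $2\sum_j\max(d_j,0)\operatorname{ord}_\xi\phi_j<1$ at every $\xi$. Some integrable densities with strong poles at degenerate points are not covered.

On the unit square, model (1.1) has $\mathcal A=d_1^2+d_2^2$. The nonseparable density $|\cos\xi_1+\cos\xi_2-\mu|^{-2d}$, with $0\le\mu<2$ and $d<\frac12$, has $\mathcal A=4\pi^{-1}d^2\arccos(\mu-1)$.

COROLLARY 1.4. *Let $X$ be a real, centered, stationary Gaussian field whose density satisfies the assumptions of Theorem* 1.3.

(a) *Let a hyperplane with unit normal $e$ cut the interior of a convex region $\Omega$ in a section of area $F$. The mutual information between the observations in the two resulting parts of $N\Omega$ is*

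$$\Big(\frac F{2(2\pi)^{\nu-1}}\int_S\bar d(\xi)^2|e\cdot\mathbf n_\xi|\,dS_\xi+o(1)\Big)N^{\nu-1}\log N.$$

(b) *Suppose that* (1.4) *is in $A_\infty$ for all $d=(d_1,\dots,d_q)$ near the true value. If the log-determinant in the exact log-likelihood is replaced by $|\Lambda|c_0$, the score for $d$ acquires the mean $(\frac12\nabla_d\mathcal A+o(1))N^{\nu-1}\log N$.*

When $\nu\ge2$ and $\mathcal A>0$, the mean in (b) is of larger order than the square root of the sample size.

REMARK 1.5. The term $R_N/E_N$ cannot be removed from Theorem 1.1(b). Take $\nu=1$, $\Omega=[0,1]$ and $u(\xi)=\cos M\xi$ with an integer $M>N$. Then $[f]\le e^2$ and $T_\Lambda(f)$ is a multiple of the identity. Hence $\Psi_N/E_N=4\log\int e^{\cos\xi}d\xi=0.94\ldots$ for every $N$.

The proof starts from the known formula for the second derivative of a log-determinant in terms of a reproducing kernel; compare Berman [1] and Breuer and Duits [4]. In one variable this kernel is controlled by the Christoffel–Darboux formula. Section 2 supplies a substitute in several variables, whose error is bounded by increments of $\Psi$ itself. In Section 3 these increments are made small by averaging over nearby regions. Theorem 1.1 is completed in Sections 4 and 5, and the other results are proved in Section 6. Estimates for $A_\infty$ weights are collected in the Appendix.

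**2. Proof of Theorem 1.1: Boundary layers.** In this section it is assumed only that $f$ and $\log f$ are integrable. Write $e_x(\xi)=e^{ix\cdot\xi}$. For a finite $A\subset\mathbb Z^\nu$, let $H_A$ be the span of $\{e_x\sqrt f:x\in A\}$ in $L^2(\mathbb T^\nu)$. Let $P_A$ be the orthogonal projection onto $H_A$, and let $P_A(\xi,\eta)$ be its kernel. The quantity $\Psi_A$ is invariant under lattice translations, and $\Psi_\varnothing=0$.

For $x\notin A$, let $\sigma(x|A)$ be the norm of the residual $(I-P_A)e_x\sqrt f$, and let $\varphi_{x|A}$ be this residual divided by its norm. Since $T_A(f)$ is a Gram matrix,

$$\Psi_{A\cup\{x\}}-\Psi_A=\log\sigma^2(x|A)-c_0,\tag{2.1}$$

and this difference decreases as $A$ grows. The first lemma is the classical argument of Szegő and of Helson and Lowdenslager [11].

LEMMA 2.1. *If $x$ is not in the convex hull of $K$, then $\||\varphi_{x|K}|-1\|_2^2\le\Psi_{K\cup\{x\}}-\Psi_K$.*

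PROOF. Write $\varphi=\varphi_{x|K}=U\sqrt f/\sigma(x|K)$, where $U=e_x+\sum_{y\in K}U_ye_y$. Choose $z\in\mathbb Z^\nu$ with $z\cdot(y-x)>0$ for all $y\in K$. For fixed $\xi$, $|U(\xi+\theta z)|$ is the modulus of a polynomial in $e^{i\theta}$ whose constant term has modulus one. Jensen's formula, integrated over $\xi$, gives $\int\log|U|\ge0$.

Let $\beta$ be the right side of the claim. Then $\int|\varphi|\ge\exp\int\log|\varphi|\ge e^{-\beta/2}$, so that $\||\varphi|-1\|_2^2\le2-2e^{-\beta/2}\le\beta$. □

Let $A\subset B$ be finite. Enumerate $B\setminus A$ as $x_1,\dots,x_m$, and put $A_i=A\cup\{x_1,\dots,x_i\}$. Choose sets $K_i\subset A_{i-1}$ such that $x_i$ is outside the convex hull of $K_i$. The *cost* $\gamma(A,B)$ is the minimum of

$$\sum_{i=1}^m(\Psi_{K_i\cup\{x_i\}}-\Psi_{K_i})$$

over all such choices. A subset of $\mathbb Z^\nu$ is called *convex* if it consists of the lattice points of a convex set; the empty set is included. The cost has the following properties.

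(P1) $\gamma(A,B)\ge\max(0,\Psi_B-\Psi_A)$, and $\gamma(A,B)\le\gamma(A,A')+\gamma(A',B)$ for $A\subset A'\subset B$.

(P2) If $K'\subset K$ and $K'\subset A$, then $\gamma(A,A\cup K)\le\gamma(K',K)$. In particular, $\gamma(A,B)$ decreases as $A$ grows within $B$.

(P3) If $A$ is convex and $B\supset A$, then $\gamma(A,B)=\Psi_B-\Psi_A$. In particular, $\Psi_B\ge\Psi_A\ge0$.

Property (P1) follows from Lemma 2.1, (2.1) and concatenation. For (P2), use an optimal enumeration of $K\setminus K'$ and skip the points of $A$. For (P3), note that if $B\ne A$, then some vertex of the convex hull of $B$ lies outside $A$. Removing such vertices one at a time produces an enumeration in which $K_i=A_{i-1}$ is allowed, and the sum telescopes.

LEMMA 2.2. *Let $A\subset B$, $m=|B\setminus A|$ and $q(\xi)=(P_B-P_A)(\xi,\xi)$. Then*

$$\|\sqrt q-\sqrt m\|_2^2\le4\gamma(A,B)-2(\Psi_B-\Psi_A).$$

PROOF. Take optimal $x_i$ and $K_i$. Put $\varphi_i=\varphi_{x_i|A_{i-1}}$ and $\tilde\varphi_i=\varphi_{x_i|K_i}$, and let $\alpha_i\le\beta_i$ be the corresponding values of (2.1). Since $K_i\subset A_{i-1}$,

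$$\langle\varphi_i,\tilde\varphi_i\rangle=\sigma(x_i|A_{i-1})/\sigma(x_i|K_i)=e^{-(\beta_i-\alpha_i)/2}.$$

Thus $\|\varphi_i-\tilde\varphi_i\|_2^2\le\beta_i-\alpha_i$, and Lemma 2.1 gives $\||\varphi_i|-1\|_2^2\le4\beta_i-2\alpha_i$. Finally, $q=\sum_i|\varphi_i|^2$, so that $(\sqrt q-\sqrt m)^2\le\sum_i(|\varphi_i|-1)^2$. □

For $h\ge1$ define

$$\delta_\Lambda(h;f)=\inf\{\gamma(\Lambda^-,\Lambda)+\gamma(\Lambda,\Lambda^+)-(\Psi_{\Lambda^+}-\Psi_\Lambda)\},\tag{2.2}$$

where the infimum is over finite sets with $\Lambda^-\subset\Lambda+k\subset\Lambda^+$ for all $k\in\mathbb Z^\nu$ with $|k|_\infty\le h$. This quantity is nonnegative and increases with $h$. Define also

$$\mu(\xi,k)=\int(1-e^{ik\cdot(\xi-\eta)})|P_\Lambda(\xi,\eta)|^2d\eta.$$

When $f=1$, Parseval's identity gives $\mu(\xi,k)=m_\Lambda(k)$. The next lemma, on which the whole proof depends, says that this identity nearly persists for every $f$.

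LEMMA 2.3. *If $|k|_\infty\le h$, $0<\tau\le1$ and $w\ge0$ is bounded, then*

$$\int w(\xi)|\mu(\xi,k)-m_\Lambda(k)|\,d\xi\le\tau m_\Lambda(k)\|w\|_1+18\tau^{-1}\|w\|_\infty\delta_\Lambda(h;f).$$

PROOF. Put $\Lambda'=\Lambda+k$ and $m=m_\Lambda(k)$. The projections $\Pi=P_\Lambda-P_{\Lambda\cap\Lambda'}$ and $\Pi'=P_{\Lambda'}-P_{\Lambda\cap\Lambda'}$ both have rank $m$. Since $P_{\Lambda'}(\xi,\eta)=e^{ik\cdot(\xi-\eta)}P_\Lambda(\xi,\eta)$,

$$\mu(\xi,k)=(P_\Lambda-P_{\Lambda'}P_\Lambda)(\xi,\xi)=q(\xi)-(\Pi'\Pi)(\xi,\xi),\qquad q(\xi)=\Pi(\xi,\xi).\tag{2.3}$$

Fix $\Lambda^\pm$ as in (2.2). Put $\gamma_1=\gamma(\Lambda^-,\Lambda)$, $\gamma_2=\gamma(\Lambda,\Lambda^+)-\Psi_{\Lambda^+}+\Psi_\Lambda\ge0$ and $\delta=\gamma_1+\gamma_2$. By (P1) and (P2),

$$\Psi_\Lambda-\Psi_{\Lambda\cap\Lambda'}\le\gamma_1,\qquad\Psi_\Lambda-\Psi_{\Lambda\cup\Lambda'}\le\gamma_2.$$

Take a singular value decomposition $(\Pi'\Pi)(\xi,\eta)=\sum_i\lambda_i\chi'_i(\xi)\overline{\chi_i(\eta)}$, where $(\chi_i)$ and $(\chi_i')$ are orthonormal bases of the ranges of $\Pi$ and $\Pi'$. Consider the residuals from $H_{\Lambda\cap\Lambda'}$ of the two families of vectors $e_x\sqrt f$ indexed by $\Lambda\setminus\Lambda'$ and $\Lambda'\setminus\Lambda$. Their joint Gram determinant is the product of the two separate Gram determinants and $\prod_i(1-\lambda_i^2)$. Therefore

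$$0\le\sum_i\lambda_i^2\le-\sum_i\log(1-\lambda_i^2)=2\Psi_\Lambda-\Psi_{\Lambda\cap\Lambda'}-\Psi_{\Lambda\cup\Lambda'}\le\delta.$$

This also shows that $\Psi_\Lambda-\Psi_{\Lambda\cap\Lambda'}\ge-\gamma_2$. Lemma 2.2 and (P2) now give $\|\sqrt q-\sqrt m\|_2^2\le4\gamma_1+2\gamma_2\le4\delta$.

Hence the function

$$\beta=|\sqrt q-\sqrt m|+\Big(\sum_i\lambda_i^2|\chi_i'|^2\Big)^{1/2}$$

satisfies $\|\beta\|_2^2\le9\delta$. By (2.3) and the Cauchy–Schwarz inequality,

$$|\mu(\cdot,k)-m|\le2\sqrt m\,\beta+\beta^2\le\tau m+2\beta^2/\tau.$$

Multiply by $w$, integrate, and take the infimum over $\Lambda^\pm$. □

**3. Proof of Theorem 1.1: Separation of scales.** From now on $f\in A_\infty$. The letter $C$ denotes constants that depend only on $\nu$, a bound for $[f]$, and the region $\Omega$ or the number $\kappa$ below. Define

$$\mathcal E(r)=r^{\nu-1}\sum_k\min(|k|,r)|c_k|^2.$$

Then $\mathcal E(r)/r^{\nu-1}$ increases and $\mathcal E(r)/r^\nu$ decreases. Write $\mathcal E=\mathcal E(N)$ and $R=R_N$, and define the integer $n$ by $N\le2^n<2N$. Parseval's identity, averaged over $\zeta$ for the lower bound, shows that $\omega_2(h)$ is comparable to $\sum_k\min(1,|k|^2/h^2)|c_k|^2$. Together with Lemma A.1, this gives

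$$N^{\nu-1}\sum_{j=0}^n2^j\omega_2(2^j)\le C\mathcal E,\qquad R\le CN^\nu\omega_2(N)\le C\mathcal E.\tag{3.1}$$

Divide the torus into cubes of side $2\pi2^{-n}$, called *cells*. Let $\bar u$ equal $u_Q$ on each cell $Q$, and put $v=u-\bar u$. Define

$$G_j(\zeta)=\prod_{i=1}^\nu\prod_{l=0}^{j-1}\cos^{2\nu+4}(2^{l-1}\zeta_i)=\prod_{i=1}^\nu\Big(\frac{\sin(2^{j-1}\zeta_i)}{2^j\sin(\zeta_i/2)}\Big)^{2\nu+4}.$$

This trigonometric polynomial has degree less than $(\nu+2)2^j$ in each variable, and its coefficients are nonnegative with sum one. Moreover, $1=G_0\ge G_1\ge\cdots\ge0$, the integral $\int G_j$ is comparable to $2^{-j\nu}$, and

$$G_j(\zeta)\le C(1+2^j|\zeta|)^{-2\nu-4},\qquad\zeta\in[-\pi,\pi]^\nu.\tag{3.2}$$

Put $\psi_j=G_j-G_{j+1}\ge0$ and $u_j=u*G_j/\int G_j$.

LEMMA 3.1. *Assume that*

$$\Lambda\subset[-\kappa N,\kappa N]^\nu,\qquad m_\Lambda(k)\le\kappa N^{\nu-1}|k|\quad\text{for all }k.\tag{3.3}$$

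*Let $1\le p\le\ell<n$ be integers. Put $J=n-\ell$, $\epsilon=2^{-p/2}$, $h_j=4(\nu+2)2^{j+p}$ and*

$$\Delta_t=\sum_{0\le j<J}(n-j)^2\delta_\Lambda(h_j;f^t).$$

*Then*

$$|\Psi_\Lambda-E_\Lambda|\le C\Big[\epsilon(\mathcal E+\Psi_\Lambda)+\epsilon^{-1}2^{(\nu+4)\ell}R+\epsilon^{-4\nu-5}\int_0^1\Delta_t\,dt\Big].$$

PROOF. For $0\le t\le1$, let $P_t$ be the projection $P_\Lambda$ formed with the weight $f^t$. For an even function $\psi\ge0$ define the nonnegative quadratic form

$$D_t[\psi](g)=\iint\psi(\xi-\eta)(g(\xi)-g(\eta))^2|P_t(\xi,\eta)|^2d\xi\,d\eta.$$

Since $u^2(1+f)$ is integrable by (A.1), the determinant may be differentiated twice, and

$$\frac{d^2}{dt^2}\Psi_\Lambda(f^t)=\int u^2P_t(\xi,\xi)-\iint u(\xi)u(\eta)|P_t(\xi,\eta)|^2=\tfrac12D_t[1](u).\tag{3.4}$$

Both $\Psi_\Lambda(f^t)$ and its first derivative vanish at $t=0$. Consequently, for every finite $\Lambda$,

$$0\le\Psi_\Lambda(f^t)\le\Psi_\Lambda(f).\tag{3.5}$$

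Parseval's identity gives $D_0[1](u)=4E_\Lambda\le C\mathcal E$. By Taylor's formula,

$$\Psi_\Lambda-E_\Lambda=\frac12\int_0^1(1-t)\{D_t[1](u)-D_0[1](u)\}\,dt.\tag{3.6}$$

The two parts of the decomposition $1=G_J+\sum_{j<J}\psi_j$ are treated separately.

*Nearby frequencies.* The cosines of the principal angles between the ranges of $P_t$ and $P_0$ are the singular values $\lambda_i$ of $T_\Lambda(f^t)^{-1/2}T_\Lambda(f^{t/2})$. Hence

$$\iint|P_t-P_0|^2=2\sum_i(1-\lambda_i^2)\le-2\sum_i\log\lambda_i^2=2\Psi_\Lambda(f^t)-4\Psi_\Lambda(f^{t/2})\le2\Psi_\Lambda(f).\tag{3.7}$$

Next it is shown that

$$\iint G_J(\xi-\eta)(u(\xi)-u(\eta))^4|P_t(\xi,\eta)|^2\le C2^{(\nu+4)\ell}R.\tag{3.8}$$

Write $u=v+\bar u$. Since $\int|P_t(\xi,\eta)|^2d\eta=P_t(\xi,\xi)$, Lemma A.2 bounds the contribution of $v$ by $CR$.

For $\bar u$, use $|P_t(\xi,\eta)|^2\le P_t(\xi,\xi)P_t(\eta,\eta)$. By Lemma A.2, $|P_t|^2$ then has integral at most $C$ over each product of two cells. Let $Q_l=Q+2\pi2^{-n}l$ for $l\in\mathbb Z^\nu$. The inequalities of Jensen and Minkowski give $\sum_Q(u_Q-u_{Q_l})^4\le C(1+|l|)^4R$. By (3.2), the contribution of $\bar u$ is at most

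$$CR\sum_l(1+2^{-\ell}|l|)^{-2\nu-4}(1+|l|)^4\le C2^{(\nu+4)\ell}R,$$

which proves (3.8).

Now $\big||P_t|^2-|P_0|^2\big|\le|P_t-P_0|(|P_t|+|P_0|)$. The Cauchy–Schwarz inequality, (3.7) and (3.8) give

$$|D_t[G_J](u)-D_0[G_J](u)|\le C(\epsilon\Psi_\Lambda+\epsilon^{-1}2^{(\nu+4)\ell}R).\tag{3.9}$$

*Distant frequencies.* Suppose that $F(\xi,\zeta)=\sum_{|k|_\infty\le h}F_k(\xi)e^{ik\cdot\zeta}$ vanishes at $\zeta=0$, and that $|F_k|\le a_kw$ with $w$ bounded and $\sum_ka_k=\Sigma$. Let $\mu_t$ be the function $\mu$ formed with $f^t$. Then

$$I_t(F):=\iint F(\xi,\xi-\eta)|P_t(\xi,\eta)|^2=-\sum_k\int F_k(\xi)\mu_t(\xi,k)\,d\xi.$$

By (3.3) and Lemma 2.3,

$$\begin{aligned}|I_0(F)|&\le C\Sigma\,hN^{\nu-1}\|w\|_1,\\
|I_t(F)-I_0(F)|&\le C\Sigma\,\{\tau hN^{\nu-1}\|w\|_1+\tau^{-1}\|w\|_\infty\delta_\Lambda(h;f^t)\}.\end{aligned}\tag{3.10}$$

At scale $j<J$ write $u=u_{j+p}+r_j+v$, where $r_j=\bar u-u_{j+p}$. Estimate (3.10) is applied to each of the three terms.

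First take $F=\psi_j(\zeta)(u_{j+p}(\xi)-u_{j+p}(\xi-\zeta))^2$, which has degree at most $h_j$ in $\zeta$. As $F\ge0$, its coefficients satisfy $|F_k|\le\int F\,d\zeta\le2^{-j\nu}w_j$, with $w_j$ as in Lemma A.3. Thus $\Sigma\le C2^{\nu p}$. Choose $\tau=2^{-(\nu+2)p}$. Lemma A.3, (3.1) and the inequality $p\le n-j$ yield

$$\sum_{j<J}|D_t[\psi_j](u_{j+p})-D_0[\psi_j](u_{j+p})|\le C(2^{-p}\mathcal E+2^{(2\nu+2)p}\Delta_t).\tag{3.11}$$

Second, symmetry gives $D_t[\psi_j](r_j)\le4I_t(F)$ for $F=r_j(\xi)^2\psi_j(\zeta)$. Here $w=r_j^2$, $\Sigma\le2$ and $h=2(\nu+2)2^j$. With $\tau=1$, Lemma A.3 and (3.1) give

$$\sum_{j<J}D_t[\psi_j](r_j)\le CN^{\nu-1}\sum_{j<J}2^j\omega_2(2^{j+p})+C\Delta_t\le C(2^{-p}\mathcal E+\Delta_t).\tag{3.12}$$

Third, $\sum_{j<J}\psi_j=1-G_J$ and $v^2\le\min(v^2,1)+v^4$. Apply (3.10) with $\tau=1$ to $\min(v(\xi)^2,1)(1-G_J(\zeta))$, and apply Lemma A.2 to $v^4$. Since $\|v\|_2^2\le C\omega_2(N)$ and $J\le n-p$,

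$$\sum_{j<J}D_t[\psi_j](v)\le C(2^JN^{\nu-1}\omega_2(N)+\Delta_t+R)\le C(2^{-p}\mathcal E+\Delta_t+R).\tag{3.13}$$

At $t=0$, (3.12) and (3.13) hold without the term $\Delta_t$.

Put $A_t=\sum_{j<J}D_t[\psi_j](u)$ and $Y_t=\epsilon^2\mathcal E+\epsilon^{-4\nu-4}\Delta_t+R$. Apply the triangle inequality for the seminorm $(g_j)\mapsto(\sum_jD_t[\psi_j](g_j))^{1/2}$, at $t$ and at $0$. With (3.11)–(3.13), it gives $|\sqrt{A_t}-\sqrt{A_0}|\le C\sqrt{Y_t}$. Since $A_0\le C\mathcal E$,

$$|A_t-A_0|\le C(\sqrt{\mathcal EY_t}+Y_t)\le C(\epsilon\mathcal E+Y_t/\epsilon).$$

Insert this and (3.9) in (3.6). □

For a single set $\Lambda$ there is no evident bound on $\delta_\Lambda$. An average over a family of sets suffices. Put $b=1+8(\nu+4)(4\nu+7)$.

LEMMA 3.2. *Let $\Lambda_s$, $|s|\le s_0\le1$, be an increasing family of sets satisfying* (3.3). *Suppose that $M\ge\mathcal E$, that $\Psi_{\Lambda_s}(f)\le\kappa M$ for every $s$, and that*

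$$\int_{-s_0}^{s_0}\delta_{\Lambda_s}(h;f^t)\,ds\le\kappa(h/N)^{1/4}M,\qquad1\le h\le N/\kappa,\quad0\le t\le1.\tag{3.14}$$

*Then, for $N^{-1/b}\le\epsilon\le1$,*

$$\int_{-s_0}^{s_0}|\Psi_{\Lambda_s}-E_{\Lambda_s}|\,ds\le C(\epsilon M+\epsilon^{-b}R).$$

PROOF. The left side is at most $CM$, so $\epsilon$ may be assumed small. After rounding it upward, assume that $\epsilon=2^{-p/2}$ for an integer $p$. Take $\ell=4(4\nu+7)p$. Then $\epsilon^{-1}2^{(\nu+4)\ell}=\epsilon^{-b}\le N$, and so $\ell<n$. For $j<J$ one has $h_j\le4(\nu+2)2^{p-\ell}N\le N/\kappa$. By (3.14), the integral of $\Delta_t$ over $s$ is at most

$$CM2^{p/4}\sum_{i>\ell}i^22^{-i/4}\le CM2^{p/4-\ell/8}\le CM\epsilon^{4\nu+6}.$$

Now integrate the bound of Lemma 3.1 over $s$. □

**4. Proof of Theorem 1.1: Convex regions.** For $W\subset\mathbb R^\nu$, write $\langle W\rangle=\mathbb Z^\nu\cap NW$ and $V_W(z)=\operatorname{vol}(W\setminus(W+z))$.

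For $k\ne0$, the number $m_\Lambda(k)$ is at least the number of cosets of $\mathbb Zk$ that meet $\Lambda$, with equality when $\Lambda$ is convex. For a cube with $l$ points on a side it equals $l^\nu-\prod_i(l-|k_i|)_+$. Comparison with an inscribed and a circumscribed cube shows that, for a convex region and $N\ge C$,

$$C^{-1}N^{\nu-1}\min(|k|,N)\le m_{\langle\Omega\rangle}(k)\le CN^{\nu-1}\min(|k|,N).\tag{4.1}$$

Hence $E_N$ is comparable to $\mathcal E$. The lower bound in (4.1) holds for every bounded $\Omega$ with nonempty interior.

Let $\Omega$ be convex, with $x_0+[-r_0,r_0]^\nu\subset\Omega$. For $s>-1$ put $\Omega_s=x_0+(1+s)(\Omega-x_0)$ and $\Lambda_s=\langle\Omega_s\rangle$. Convexity gives

$$\Omega_s+[-r,r]^\nu\subset\Omega_{s+r/r_0}.\tag{4.2}$$

LEMMA 4.1. *Uniformly in $k$, $|s|\le\frac12$ and $|z|\le1$,*

$$m_{\Lambda_s}(k)=(1+O(|s|+1/N))N^\nu V_\Omega(k/N),\qquad V_\Omega(z)=\tfrac12\int_{\partial\Omega}|z\cdot\mathbf n|\,dS+O(|z|^2).$$

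PROOF. For convex $W$ and $z\ne0$, $V_W(z)$ is the volume of the image of $W$ in $\mathbb R^\nu/\mathbb Zz$. It equals $\int_{z^\perp}\min(|z|,l(y))\,dy$, where $l(y)$ is the length of the chord of $W$ parallel to $z$ above $y$. Thus $V_W\le V_{\lambda W}\le\lambda^\nu V_W$ for $\lambda\ge1$.

Likewise, $m_{\Lambda_s}(k)$ is the volume of the image of $\Lambda_s+[-\frac12,\frac12)^\nu$ in $\mathbb R^\nu/\mathbb Zk$. By (4.2), this union of unit cubes lies between $N\Omega_{s-1/(r_0N)}$ and $N\Omega_{s+1/(r_0N)}$. The first formula follows.

For small $z$, every chord of $\Omega$ that meets $\Omega_{-|z|/r_0}$ has length at least $|z|$. So $V_\Omega(z)$ is $|z|(1+O(|z|))$ times the volume of the projection of $\Omega$ on $z^\perp$. Cauchy's projection formula completes the proof. □

PROOF OF THEOREM 1.1 FOR CONVEX REGIONS. Let $h\le r_0N/4$ and $\theta=h/(r_0N)$. By (4.2) and (P3),

$$\delta_{\Lambda_s}(h;f^t)\le\Psi_{\Lambda_s}(f^t)-\Psi_{\Lambda_{s-\theta}}(f^t).$$

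By (P3) and (3.5), the integral of the right side over $|s|\le\frac12$ is at most $\theta\Psi_{\Lambda_1}(f)$. Hence Lemma 3.2 applies with $M=\mathcal E+\Psi_{\Lambda_1}(f)$.

Since $\Psi_{\Lambda_s}$ increases with $s$, its value at zero lies between its averages over $[-\sqrt\epsilon,0]$ and $[0,\sqrt\epsilon]$. Lemmas 3.2 and 4.1 therefore give

$$|\Psi_N-E_N|\le C\{\sqrt\epsilon\,(\mathcal E+\Psi_{\Lambda_1})+\epsilon^{-b-1}R\},\qquad N^{-1/b}\le\epsilon\le\tfrac14.\tag{4.3}$$

Apply this first to $\Omega=[-1,1]^\nu$ with $x_0=0$, so that $\Psi_{\Lambda_1}=\Psi_{2N}$. With a small fixed $\epsilon$, and by (3.1),

$$\Psi_N\le C\mathcal E(N)+2^{-\nu-1}\Psi_{2N},\qquad N\ge C.$$

Hadamard's inequality gives $\Psi_N=O(N^\nu)$, and $\mathcal E(2N)\le2^\nu\mathcal E(N)$. Iteration thus yields $\Psi_N\le C\mathcal E(N)$ for the cube. By (P3), (3.5) and translation invariance,

$$\Psi_K(f^t)\le C\mathcal E(r)\quad\text{for convex }K\subset\mathbb Z^\nu\text{ of diameter at most }r,\quad r\ge1,\ 0\le t\le1.\tag{4.4}$$

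This proves the upper bound in (a) for every convex region. It also allows $\Psi_{\Lambda_1}$ to be omitted from (4.3).

Put $\lambda=R/E_N+1/N$ and $\epsilon=\lambda^{1/(b+2)}\ge N^{-1/b}$. If $\epsilon\le\frac14$, then (4.3) gives (b) with $a=1/(4b+8)$. Otherwise (b) follows from the upper bound in (a).

It remains to prove the lower bound in (a). Jensen's inequality gives $[f^t]\le[f]$ for $0<t\le1$. Replacing $f$ by $f^t$ multiplies both $E_N$ and $R_N/E_N$ by $t^2$, and $R_N/E_N\le C$ by (3.1). For a small fixed $t$ and $N\ge C$, part (b) and (3.5) give

$$\Psi_N(f)\ge\Psi_N(f^t)\ge\tfrac12t^2E_N(f).\qquad\square$$

**5. Proof of Theorem 1.1: Piecewise smooth regions.** Put $\Omega_s=\{\rho<s\}$ and $\Lambda_s=\langle\Omega_s\rangle$. By compactness, the conditions on the gradients hold uniformly near $\{\rho=0\}$. The implicit function theorem gives the following facts, uniformly for small $|s|$, small $0<\tau\le r$, and $|z|\le1$.

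(G1) The set $\{|\rho-s|\le Cr\}$ meets $O(r^{1-\nu})$ cubes of a grid of mesh $r$.

(G2) The points of $\{|\rho-s|\le\tau\}$ at which two of the $\rho_i$ are within $Cr$ of $s$ meet $O(r\tau^{1-\nu})$ cubes of a grid of mesh $\tau$.

(G3) $V_{\Omega_s}(z)=\frac12\int_{\partial\Omega}|z\cdot\mathbf n|\,dS+O(|z|^2+|s||z|)$.

For (G2), the $\tau$-neighborhood of the set in question has volume $O(\tau r)$. For (G3), the $C|z|$-neighborhood of the edges of $\Omega_s$ has volume $O(|z|^2)$. Elsewhere, the symmetric difference of $\Omega_s$ and $\Omega_s+z$ is a layer of thickness $|z\cdot\mathbf n|+O(|z|^2)$ along $\partial\Omega_s$. Apart from an area $O(|s|)$ near the edges, $\partial\Omega_s$ and $\partial\Omega$ are locally graphs at $C^1$ distance $O(|s|)$.

By (G1),

$$m_{\Lambda_s}(k)=N^\nu V_{\Omega_s}(k/N)+O(N^{\nu-1}).\tag{5.1}$$

Thus (3.3) and (4.1) hold here too. Use (G3) when $|k|/N\le|s|^{1/2}$, and $|\operatorname{vol}\Omega_s-\operatorname{vol}\Omega|\le C|s|$ otherwise. The result is

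$$|E_{\Lambda_s}-E_N|\le C|s|^{1/2}\mathcal E+CN^{\nu-1}.\tag{5.2}$$

The function $s\mapsto\Psi_{\Lambda_s}$ need not be monotone. The next lemma replaces monotonicity by showing that a thin boundary layer can be filled at small cost with convex pieces. Let $Z_s$ be the number of points of $\Lambda_s\setminus\Lambda_{s-N^{-3/2}}$. Then

$$Z_s\le CN^{\nu-1},\qquad\int Z_s\,ds\le CN^{\nu-3/2},\tag{5.3}$$

where $s$ ranges over a small interval about zero. The first bound follows from (G1). The second holds because each of $O(N^\nu)$ lattice points is counted on an interval of length $N^{-3/2}$.

LEMMA 5.1. *There is an $s_0>0$, depending only on $\rho$, such that for $|s|\le2s_0$, $0<\theta\le s_0$ and $N\ge C$, the cost formed with any weight $f^t$, $0\le t\le1$, satisfies*

$$\gamma(\Lambda_{s-\theta},\Lambda_s)\le C(\theta^{1/2}+N^{-1/4})\mathcal E+C\mathcal E(1)Z_s.$$

PROOF. The layer is filled in stages $\tau=\theta,\theta/2,\dots$, for as long as $\tau>N^{-3/2}$. Stage $\tau$ starts from a set between $\Lambda_{s-\tau}$ and $\Lambda_s$, and enlarges it within $\Lambda_s$ until it contains $\Lambda_{s-\tau/2}$.

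Put $r=c\sqrt\tau$ and $g=C_1(\tau+1/N)$, where $c$ is small and $C_1$ is large, both depending only on $\rho$. For small $s_0$ and large $N$ one has $g\le r/4$. Call a point $y\in\Omega_{s-\tau/2}\setminus\Omega_{s-\tau}$ *flat* if $\rho$ coincides with a single $\rho_i$ on the ball $B(y,5\sqrt\nu r)$.

Let $y$ be flat. Let $\lambda$ be the affine Taylor approximation of $\rho$ at $y$, and let $e$ be the unit vector along $\nabla\rho(y)$. By the choice of $c$, $|\rho-\lambda|\le\tau/4$ on the ball. Put $H=\{\lambda<s-\tau/4\}$. Within the ball, $H$ contains $\Omega_{s-\tau/2}$ and is contained in $\Omega_s$.

Let $K(l)$ be parallel closed cubes centered at the origin, with half-side $l$ and with one edge parallel to $e$. Consider the values $l=r,r+2g,\dots$ up to $2r$. By (P3), (4.4) and the pigeonhole principle, there is an $l\in[r,2r-2g]$ such that

$$\Psi_{\langle K(l+2g)\rangle}-\Psi_{\langle K(l)\rangle}\le C(g/r)\mathcal E(Nr).\tag{5.4}$$

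Choose $z\in N^{-1}\mathbb Z^\nu$ within distance $g/2$ of $y-(l+g)e$. Put $K'=z+K(l)$ and $K=z+K(l+2g)$. Both cubes lie in the ball.

On $K'$ one has $(x-y)\cdot e\le-g/2$. For large $C_1$ this forces $\lambda<s-2\tau$, so $K'\subset H\cap\Omega_{s-\tau}$. For large $C_1$ one also has $(x-y)\cdot e\le g/2$ on $H$. Therefore

$$\Omega_{s-\tau/2}\cap B(y,r/2)\subset K\cap H\subset\Omega_s.$$

By (P2) and (P3), adjoining $\langle K\cap H\rangle$ costs at most

$$\Psi_{\langle K\cap H\rangle}-\Psi_{\langle K'\rangle}\le\Psi_{\langle K\rangle}-\Psi_{\langle K'\rangle},$$

which is the left side of (5.4). By (G1), the flat points are covered by $O(r^{1-\nu})$ of the balls $B(y,r/2)$. Since $r^{1-\nu}\mathcal E(Nr)\le\mathcal E$, all flat points are included at a total cost of at most $C(g/r)\mathcal E$.

If $y$ is not flat, then by connectedness two of the $\rho_i$ agree with $\rho$ at some point of its ball. So $y$ belongs to the set in (G2). When $\tau\ge1/N$, cover these points by $O(r\tau^{1-\nu})$ cubes whose side is a small multiple of $\tau$, so that the cubes lie in $\Omega_s$. By (P2), (P3) and (4.4), each cube costs at most $C\mathcal E(N\tau)\le C\tau^{\nu-1}\mathcal E$. When $\tau<1/N$, only $O(rN^{\nu-1})$ lattice points are involved, and each costs at most $\Psi_{\{0\}}\le C\mathcal E(1)\le CN^{1-\nu}\mathcal E$. In both cases the total is at most $Cr\mathcal E$.

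The sum of $g/r+r$ over all stages is at most $C(\theta^{1/2}+N^{-1/4})$. At most $Z_s$ points remain after the last stage, and they are adjoined one at a time. Property (P1) completes the proof. □

PROOF OF THEOREM 1.1 FOR PIECEWISE SMOOTH REGIONS. For $|s|\le2s_0$, the set $\Omega_{s-s_0}$ is covered by a bounded number of cubes contained in $\Omega_s$. Start from the empty set, adjoin their lattice points, and then use Lemma 5.1 with (P2). By (4.4), (5.3) and (P1),

$$\Psi_{\Lambda_s}(f^t)\le\gamma(\varnothing,\Lambda_s)\le C\mathcal E.$$

This is the upper bound in (a). The lower bound follows from (P3) and the convex case, applied to a cube contained in $\Omega$.

Since $\rho$ is Lipschitz on bounded sets, one may take $\Lambda^\pm=\Lambda_{s\pm\theta}$ in (2.2), with $\theta=Ch/N\le s_0$. Thus

$$\delta_{\Lambda_s}(h;f^t)\le\gamma(\Lambda_{s-\theta},\Lambda_s)+\gamma(\Lambda_s,\Lambda_{s+\theta})+\Psi_{\Lambda_s}(f^t)-\Psi_{\Lambda_{s+\theta}}(f^t).$$

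Integrate over $|s|\le s_0$. The last two terms together contribute at most $C\theta\mathcal E$. By Lemma 5.1 and (5.3), the first two contribute at most $C(\theta^{1/2}+N^{-1/4})\mathcal E$. Hence Lemma 3.2 applies with $M=\mathcal E$.

Let $N^{-1/b}\le\epsilon\le s_0^2$ and $0<s\le\sqrt\epsilon$. Note that $\mathcal E(1)=\|u-c_0\|_2^2\le C$. Property (P1) and Lemma 5.1 give

$$\Psi_{\Lambda_s}-C(\epsilon^{1/4}\mathcal E+N^{\nu-1})\le\Psi_N\le\Psi_{\Lambda_{-s}}+C(\epsilon^{1/4}\mathcal E+N^{\nu-1}).$$

Average over $s$, and use Lemma 3.2 and (5.2), to obtain

$$|\Psi_N-E_N|\le C(\epsilon^{1/4}\mathcal E+\epsilon^{-b-1}R+N^{\nu-1}).$$

The choice of $\epsilon$ made in Section 4 proves (c). If that value exceeds $s_0^2$, then (c) follows from (a). □

**6. Proofs of Theorems 1.2 and 1.3.** It remains to bound $R_N$ and to evaluate $E_N$. Constants in this section may depend on $f$.

PROOF OF THEOREM 1.2. By (4.1), $E_N\ge C^{-1}N^{\nu-1}L(N)$. So the extra term in Theorem 1.1(c) is negligible when $L$ is unbounded, and it suffices to show that $R_N=o(E_N)$. When $u\in\mathrm{VMO}$, this follows from Lemma A.1 and (3.1).

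Suppose that $L$ is slowly varying. For $0<\theta<1$,

$$N\omega_2(N)\le C\Big\{\theta L(N)+L(N)-L(\theta N)+\sum_{i\ge0}2^{-i}\big(L(2^{i+1}N)-L(2^iN)\big)\Big\}.$$

Divide by $L(N)$ and let $N\to\infty$. Dominated convergence applies to the series, because $L(2x)\le\frac32L(x)$ for large $x$. As $\theta$ is arbitrary, $N\omega_2(N)=o(L(N))$. Now apply (3.1). □

LEMMA 6.1. *Under the assumptions of Theorem* 1.3, *$\omega_2(h)=O(1/h)$, and for every unit vector $z$,*

$$\lim_{s\downarrow0}s^{-1}\|u^{sz}-u\|_2^2=\Theta(z):=(2\pi)^{2-\nu}\int_S\bar d(\xi)^2|z\cdot\mathbf n_\xi|\,dS_\xi.$$

PROOF. The factor $g$ affects neither claim, so take $g=1$. Suppose first that the coordinates of $z$ are rationally independent. Every line parallel to $z$ is then dense in the torus, and no $\phi_j$ vanishes identically on such a line. By the Weierstrass preparation theorem, the torus is covered by finitely many charts, with coordinates $y\in z^\perp$ and $t\in\mathbb R$, in which

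$$u(y+tz)=-2\sum_jd_j\sum_i\log|t-t_{ji}(y)|+\text{a smooth function}.$$

The roots $t_{ji}(y)$ are complex, and their number is bounded.

For $t_0\in\mathbb C$,

$$\int_{\mathbb R}(\log|t+s-t_0|-\log|t-t_0|)^2dt\le\pi^2s.\tag{6.1}$$

For real $t_0$ there is equality, since the difference is, up to sign, $\pi$ times the Hilbert transform of the indicator of an interval of length $s$. For nonreal $t_0$, the difference is a Poisson integral of such a function. Hence $\|u^{sz}-u\|_2^2=O(s)$. Using a basis of such directions gives $\omega_2(h)=O(1/h)$.

Now fix $y$ and let $s\downarrow0$. The nonreal roots contribute Lipschitz terms, which are negligible. For a real root, the integrand in (6.1), divided by $s$, converges weakly to the mass $\pi^2$ at that root. Cross terms between distinct roots tend to zero. Each zero $\xi$ on the line therefore contributes $4\pi^2(\sum_jd_jm_j)^2$, where $m_j$ is the order of $\phi_j$ at $\xi$ along the line. By (6.1) and dominated convergence, this limit may be integrated over $y$, using a partition of unity.

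The zero set of $\phi_1\cdots\phi_q$ is a compact proper real-analytic set. It has finite $(\nu-1)$-dimensional measure and differs from $S$ by a set of measure zero ([9], 3.4.8). Near almost every point of $S$, each $\phi_j$ is a power of a defining function of $S$ times a nonvanishing function. At such points $m_j=\operatorname{ord}_\xi\phi_j$, provided $z\cdot\mathbf n_\xi\ne0$. The projection of $S$ along $z$ has Jacobian $|z\cdot\mathbf n_\xi|$. The area formula, with the factor $(2\pi)^{-\nu}$ from the normalized measure, gives $\Theta(z)$.

Finally, $\big|\|u^{sz}-u\|_2-\|u^{sz'}-u\|_2\big|\le C(s|z-z'|)^{1/2}$. The limit therefore extends from a dense set of directions to all of them. □

PROOF OF THEOREM 1.3. Lemma 6.1 gives $\sum_k\min(|k|^2/N,N)|c_k|^2=O(1)$. By Lemma 4.1, or by (G3) and (5.1),

$$m_{\langle\Omega\rangle}(k)=\tfrac12N^{\nu-1}\int_{\partial\Omega}|k\cdot\mathbf n|\,dS+O(N^{\nu-1}+N^{\nu-2}|k|^2),\qquad|k|\le N,$$

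and $m_{\langle\Omega\rangle}(k)=O(N^\nu)$ for all $k$. Also,

$$\int_{1/N}^1|e^{isk\cdot\mathbf n}-1|^2\frac{ds}{s^2}=\pi|k\cdot\mathbf n|+O(1+|k|^2/N),$$

and this integral is $O(N)$ for all $k$. Consequently,

$$\begin{aligned}E_N&=\frac{N^{\nu-1}}{4\pi}\int_{\partial\Omega}\int_{1/N}^1\|u^{s\mathbf n}-u\|_2^2\frac{ds}{s^2}\,dS+O(N^{\nu-1})\\
&=\Big(\frac1{4\pi}\int_{\partial\Omega}\Theta(\mathbf n)\,dS+o(1)\Big)N^{\nu-1}\log N.\end{aligned}$$

The leading coefficient is $\mathcal A$. By (3.1), $R_N=O(N^{\nu-1})$. Theorem 1.1 therefore gives $\Psi_N-E_N=O(N^{\nu-1}(\log N)^{1-a})$. (For constant $f$ this difference is zero.) □

PROOF OF COROLLARY 1.4. (a) Let $\Omega'$ and $\Omega''$ be the two parts, with the section assigned to one of them. Both are convex regions, and the mutual information is $\frac12(\Psi_{\langle\Omega'\rangle}+\Psi_{\langle\Omega''\rangle}-\Psi_{\langle\Omega\rangle})$. In Theorem 1.3 the contributions of $\partial\Omega$ cancel, and the section is counted twice.

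(b) The modified log-likelihood exceeds the exact one by $\frac12\Psi_N$, and the exact score has mean zero. The calculation in (3.4), made along any line in the parameter space, shows that $\Psi_N$ is convex in $d$. When differentiable convex functions converge on an open set to a differentiable function, their gradients converge as well. Apply this to $\Psi_N/(N^{\nu-1}\log N)$. □

## APPENDIX

The notation of Section 3 is used. Since $u-u_Q$ has mean zero on $Q$, the mean of $|u-u_Q|$ over $Q$ is at most $2[f]$. Let $\operatorname{osc}(Q)$ be the supremum of these mean oscillations over the subcubes of $Q$. The John–Nirenberg inequality and the reverse Hölder inequality ([18], Chapters IV and V, and [12]) state that, for $1\le r<\infty$,

$$(|u-u_Q|^r)_Q\le C_r\operatorname{osc}(Q)^r,\qquad(e^{(1+\varepsilon_0)(u-u_Q)})_Q\le C,\tag{A.1}$$

where $\varepsilon_0>0$ depends only on $\nu$ and $[f]$. Suppose that $Q$ and $Q'$ have the same side, and that their centers are at most $l$ side lengths apart. Successive doubling of the cubes gives

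$$(|u-u_Q|)_{Q'}\le C\log(2+l).\tag{A.2}$$

Minkowski's inequality gives $\|u^\zeta-u\|_r^r\le(1+h|\zeta|)^r\omega_r(h)$.

LEMMA A.1. *Let $o_N$ be the supremum of $\operatorname{osc}(Q)$ over cubes of side at most $6\pi/N$. Then*

$$\|v\|_2^2\le C\omega_2(N),\qquad\int v^4(1+e^v)\le C\omega_4(N),\qquad\omega_4(N)\le Co_N^2\,\omega_2(N).$$

PROOF. By Jensen's inequality, $\int_Q|u-u_Q|^r\le|Q|^{-1}\iint_{Q\times Q}|u(\xi)-u(\eta)|^r$. Hence

$$\sum_Q\int_Q|u-u_Q|^r\le C\omega_r(N),\qquad r=2,4,\tag{A.3}$$

whether $Q$ runs over the cells or over their concentric triples. This proves the first claim.

Fix a cube $Q$, put $w=u-u_Q$, and let $\lambda\ge\operatorname{osc}(Q)$ be positive. Let $Q_i$ be the maximal dyadic subcubes of $Q$ on which the mean of $|w|$ exceeds $\lambda$. On each $Q_i$ this mean is at most $2^\nu\lambda$. Outside their union, $|w|\le\lambda$ almost everywhere. By (A.1),

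$$\int_{Q_i}w^4\le C\lambda^4|Q_i|\le C\lambda^2\int_{Q_i}w^2,$$

and so $\int_Qw^4\le C\lambda^2\int_Qw^2$. If $\xi$ lies in a cell and $|\zeta|\le1/N$, then $\xi+\zeta$ lies in the triple of that cell. Summing over the triples, with $\lambda=o_N$, and using (A.3) proves the third claim.

Now take $\lambda=2[f]$. Hölder's inequality and (A.1) give

$$\int_{Q_i}w^4e^w\le C|Q_i|\le C\int_{Q_i}w^4.$$

Thus $\int_Qw^4e^w\le C\int_Qw^4$, and (A.3) proves the second claim. □

LEMMA A.2. *If $\Lambda\subset[-\kappa N,\kappa N]^\nu$ and $0\le t\le1$, then $P_t(\xi,\xi)\le CN^\nu e^{tv(\xi)}$. Consequently, $\int v^4P_t(\xi,\xi)\,d\xi\le CR$, and $\int_QP_t(\xi,\xi)\,d\xi\le C$ for every cell $Q$.*

PROOF. Put $r=e^{-1/N}$. For $|z|=1$ and $|z_0|\ge1$,

$$|rz-z_0|^2-r|z-z_0|^2=(1-r)(|z_0|^2-r)\ge0.$$

The zeros of a polynomial inside the unit disc can be reflected outside, or removed if they are at the origin, without changing its modulus on the circle. Hence, for a polynomial $U$ of degree at most $2\kappa N$, the function $\log|U|^2$ on the circle exceeds its Poisson integral at radius $r$ by at most $2\kappa$.

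Let $\mathcal P$ be the product of $\nu$ such Poisson kernels, and let $U$ be a trigonometric polynomial with spectrum in $\Lambda$. Applying the last remark in each variable gives

$$\log|U|^2\le2\kappa\nu+\mathcal P*\log(|U|^2f^t)-t\,\mathcal P*u.$$

On $[-\pi,\pi]^\nu$ one has $\mathcal P(\zeta)\le C\prod_iN(1+N^2\zeta_i^2)^{-1}$. By Jensen's inequality, the middle term is at most $\log(CN^\nu\int|U|^2f^t)$. By (A.2),

$$|\mathcal P*u-\bar u|\le C\sum_{l\in\mathbb Z^\nu}\log(2+|l|)\prod_i(1+l_i^2)^{-1}\le C.$$

Therefore $|U|^2f^t\le CN^\nu e^{tv}\int|U|^2f^t$. Since $P_t(\xi,\xi)$ is the supremum of $|U(\xi)|^2f^t(\xi)/\int|U|^2f^t$, the first claim follows. The others follow from $e^{tv}\le1+e^v$, Lemma A.1 and the definition of $[f]$. □

LEMMA A.3. *Let $j\ge0$, $p\ge1$ and $j+p<n$. Put $r_j=\bar u-u_{j+p}$ and*

$$w_j(\xi)=2^{j\nu}\int G_j(\zeta)(u_{j+p}(\xi)-u_{j+p}(\xi-\zeta))^2d\zeta.$$

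*Then $\|r_j\|_2^2\le C\omega_2(2^{j+p})$, $\|r_j\|_\infty\le C(n-j)$, $\|w_j\|_1\le C\omega_2(2^j)$ and $\|w_j\|_\infty\le Cp^2$.*

PROOF. By (3.2), $2^{i\nu}\int G_i(\zeta)\|u^\zeta-u\|_2^2\,d\zeta\le C\omega_2(2^i)$ for every $i$. Convolution with a probability density does not increase $L^2$ norms, so this bounds $\|w_j\|_1$. It also gives $\|u-u_i\|_2^2\le C\omega_2(2^i)$, which together with Lemma A.1 bounds $\|r_j\|_2$.

Let $M_i(\xi)$ be the mean of $u$ over the cube of side $2^{-i}$ centered at $\xi$. Bounded mean oscillation gives $|M_i-M_{i+1}|\le C$ and $|M_n-\bar u|\le C$. By (A.2) and (3.2),

$$|u_i-M_i|\le C,\qquad|M_j(\xi)-M_j(\xi-\zeta)|\le C\log(2+2^j|\zeta|).$$

Hence $|r_j|\le C(n-j)$, and $|u_{j+p}(\xi)-u_{j+p}(\xi-\zeta)|\le Cp+C\log(2+2^j|\zeta|)$. A further use of (3.2) bounds $\|w_j\|_\infty$. □

LEMMA A.4. *Let $f$ be given by* (1.4), *with $\log g$ bounded. Then $f\in A_\infty$, provided that each point $\xi$ satisfies one of the following conditions:*

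(i) $2\sum_j\max(d_j,0)\operatorname{ord}_\xi\phi_j<1$;

(ii) *in some $C^1$ coordinates $y$ near $\xi$, $f$ is comparable to $\prod_i|y_i|^{\alpha_i}$ with every $\alpha_i>-1$.*

PROOF. Call a family of sets $W$ *good* if $f_W\le Ce^{u_W}$ uniformly. The means of $|u-u_W|$ are then bounded, so subsets occupying a fixed fraction of such sets again form a good family. By compactness, it suffices to show that near each point, in some $C^1$ coordinates, the small cubes are good.

By Hölder's inequality, an arithmetic mean of geometric means is at most the geometric mean of the arithmetic means. Treating one variable at a time, it therefore suffices to show that short segments parallel to the axes are good. Intervals are good for the weight $|t-t_0|^\alpha$, $\alpha>-1$, uniformly in $t_0\in\mathbb C$, as is seen by scaling. This settles (ii).

In case (i), choose linear coordinates in which each $\phi_j$ vanishes to order exactly $\operatorname{ord}_\xi\phi_j$ along every axis through $\xi$. By the preparation theorem, on each nearby segment $f$ is comparable to a product of boundedly many factors $|t-t_0|^\alpha$. Their negative exponents have sum greater than $-1$, and Hölder's inequality completes the proof. □
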